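\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\es}{\varnothing}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\tr}{tr}

\title{The largest product-free subsets of the alternating groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set in a group is product-free if it contains no product of two of its elements. Keevash, Lifshitz and Minzer proved that, for large $n$, every largest product-free subset of the alternating group $A_n$ has the form $\{\pi:\pi(x)\in I,\ \pi(I)\cap I=\es\}$, up to inversion. Their argument rests on global hypercontractivity. We give a short proof of this theorem, and of their two 99\% stability theorems, that uses no hypercontractivity. Beyond textbook facts about characters and entropy, the only input is the classical lower bound on the character degrees of the symmetric group.
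\end{abstract}

\section{Introduction}

A subset $A$ of a group is \emph{product-free} if $ab\notin A$ for all $a,b\in A$. The question of how large such a set can be goes back to Babai and S\'os \cite{BS}. In the alternating group, Kedlaya \cite{Ked} and independently Crane (see \cite{Eb}) found the examples
\[
F_I^x:=\{\pi\in A_n:\ \pi(x)\in I,\ \pi(I)\cap I=\es\},\qquad x\in[n],\ I\sub[n].
\]
They are product-free because a product of two members sends $x$ outside $I$. Under the uniform measure $\mu$ on $A_n$, the best of them have measure about $1/\sqrt{2en}$. Gowers \cite{Gow} bounded the measure of any product-free set by $O(n^{-1/3})$, and Eberhard \cite{Eb} lowered this to $O(n^{-1/2}\log^{7/2}n)$. Keevash, Lifshitz and Minzer \cite{KLM} then found the exact answer. The purpose of this paper is to give a short proof of their theorem.

\begin{thm}\label{thm:main}
For all sufficiently large $n$, every product-free subset of $A_n$ of maximum size is equal to $F_I^x$ or $(F_I^x)^{-1}$ for some $x$ and $I$.
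\end{thm}

\subsection{99\% stability}

The proof passes through both of the 99\% stability theorems of \cite{KLM}. We say that a statement about $A$ holds \emph{up to inversion} if it holds for $A$ or for $A^{-1}$. The first result contains \cite[Theorem 1.2]{KLM}, which has $n^{-0.66}$ for both the threshold and the error.

\begin{thm}\label{thm:stab}
Let $n$ be sufficiently large and $\delta=n^{-2/3}\log^3n$. If $A\sub A_n$ is product-free and $\mu(A)\ge\delta$, then up to inversion $\mu(A\sm F_I^x)<2\delta$ for some $x$ and $I$.
\end{thm}

The second is \cite[Theorem 1.3]{KLM} with an explicit constant. It implies Theorem \ref{thm:main}, since each $F_I^x$ is product-free.

\begin{thm}\label{thm:exact}
Let $n$ be sufficiently large. If $A\sub A_n$ is product-free and $\mu(A)>\max_{x,I}\mu(F_I^x)-\frac1{24n}$, then up to inversion $A\sub F_I^x$ for some $x$ and $I$.
\end{thm}

\subsection{Product-free triples}

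A triple $(A,B,C)$ is \emph{product-free} if $ab\notin C$ for all $a\in A$ and $b\in B$. We will need a bound for such triples, and our method gives the following one in a few lines.

\begin{thm}\label{thm:triple}
Let $n$ be sufficiently large and let $(A,B,C)$ be a product-free triple in $A_n$ with measures $\alpha,\beta,\gamma$. Then $\min(\alpha\beta,\beta\gamma,\gamma\alpha)\le 200(\log n)/n$.
\end{thm}

Eberhard \cite{Eb} proved this with $O(n^{-1}\log^7n)$ on the right. The consequence that $\min(\alpha,\beta,\gamma)=O(\sqrt{(\log n)/n})$ is \cite[Theorem 1.8]{KLM}; see also \cite[Theorem 6.4]{KLM}.

\subsection{Techniques}

A \emph{dictator} is a set $\{\sigma:\sigma(i)=j\}$, and a \emph{star} is a set $\{\sigma:\sigma(x)\in I\}$. We keep the plan of \cite{KLM}: first attribute the absence of products to the dictators in which $A$ is dense, then show that these essentially form one star, and finally pass from approximate to exact structure.

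\subsection*{Earlier approaches}

Gowers counts products by Fourier analysis. Ellis and Green observed (see \cite{Eb}) that well above density $n^{-2/3}$ only the trivial and standard representations matter. The latter contributes the \emph{linear term}, a cubic form in the densities of $A$ inside dictators. Eberhard bounds it from below by concentration of measure and entropy subadditivity, both derived from an inequality of Carlen, Lieb and Loss \cite{CLL}.

Keevash, Lifshitz and Minzer split the variables of the cubic form into negative, small and large ones. They control the first two kinds by a level-1 inequality, deduced from the hypercontractivity theorem of Filmus, Kindler, Lifshitz and Minzer \cite{FKLM} (since sharpened by Keevash and Lifshitz \cite{KL}). They bound what remains by row and column sums. We take this splitting and this bound from them, and indicate further borrowings where they occur.

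\subsection*{Our approach}

There is one simplification for each of the three steps.
\begin{enumerate}
\item The level-1 inequality follows directly from the chain rule for entropy (Lemma \ref{lem:entropy}). Neither hypercontractivity nor Eberhard's concentration estimates are needed.
\item By counting pairs, we show that a random element of $A$ lies on average in at most $1+o(1)$ of the dictators in which $A$ is dense (Lemma \ref{lem:mass}). In \cite{KLM} a bound of this kind is proved for `large' stars, and the other stars are removed by a dyadic decomposition. Treating all the dense dictators together makes that analysis unnecessary.
\item For the exact result, we write a permutation outside $F_I^x$ in many ways as a product of two members of $F_I^x$ (Lemma \ref{lem:factor}). If it belongs to $A$, then each factorisation exhibits an element of $F_I^x\sm A$. The permutations that map a point of $I$ into $I$ are handled separately, by a pigeonhole argument that works because $e^{-1/2}>1/2$.
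\end{enumerate}

\subsection{Organisation of the paper}

Section \ref{sec:lin} treats the linear term and proves Theorem \ref{thm:triple}. Section \ref{sec:star} finds the star. Section \ref{sec:boot} proves Theorems \ref{thm:stab} and \ref{thm:exact}, and so Theorem \ref{thm:main}. Section \ref{sec:end} has some closing remarks.

\section{Analysis of the linear term}\label{sec:lin}

Here we reduce the count of products to the linear term, prove the level-1 inequality, and combine the two to bound product-free triples.

\subsection{Notation}

Throughout, $n$ is sufficiently large, logarithms are natural, and $(ab)(i)=a(b(i))$. All $O(\cdot)$ and $o(\cdot)$ estimates are uniform in the sets involved. We write $\sigma\sim A$ for a uniformly random element of $A$. As $A_n$ is $(n-2)$-transitive, the images of up to $n-2$ given points have the same distribution under $\sigma\sim A_n$ as under $\sigma\sim S_n$.

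The measures of $A,B,C\sub A_n$ are denoted by $\alpha,\beta,\gamma$. We put $A_{i\to j}=\{\sigma\in A:\sigma(i)=j\}$, and let $d_A(i,j)=n\mu(A_{i\to j})\in[0,1]$ be the density of $A$ in the corresponding dictator. For nonempty $A$ we define
\[
p^A_{ij}=\Pr_{\sigma\sim A}[\sigma(i)=j]=\frac{d_A(i,j)}{n\alpha},
\qquad m^A_{ij}=p^A_{ij}-\frac1n .
\]
The matrix $m^A$ has zero row and column sums, and its entries are at least $-1/n$. The linear term is
\[
\Lambda(A,B,C)=\sum_{i,j,k}m^A_{jk}\,m^B_{ij}\,m^C_{ik}.
\]
We write $\|\cdot\|$ for the Hilbert--Schmidt norm. By Cauchy--Schwarz, square matrices $X,Y,Z$ of the same size satisfy
\begin{equation}\label{eq:cs}
\sum_{i,j,k}|X_{jk}Y_{ij}Z_{ik}|\le\|X\|\,\|Y\|\,\|Z\|.
\end{equation}

\subsection{Reducing to the linear term}

We quote one result \cite{Ras}: for $n\ge9$, every irreducible representation of $S_n$ has dimension at least $n(n-3)/2$, except for the trivial representation, the $(n-1)$-dimensional standard representation, and their twists by the sign. On restriction to $A_n$, an irreducible representation stays irreducible or splits into two of equal dimension. So every irreducible representation of $A_n$, other than the trivial and standard ones, has dimension at least $n^2/9$.

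The next lemma is the reduction of Ellis and Green; compare \cite[Section 3]{Eb}.

\begin{lem}\label{lem:fourier}
Every nonempty $A\sub A_n$ satisfies $\|m^A\|^2\le\frac1{(n-1)\alpha}$. Every product-free triple of nonempty sets satisfies
\[
\bigl|1+(n-1)\Lambda(A,B,C)\bigr|\le\frac{3}{n\sqrt{\alpha\beta\gamma}}.
\]
\end{lem}

\begin{proof}
Let $\rho$ range over the irreducible unitary representations of $A_n$, and put $\rho(A)=\E_{a\sim A}\rho(a)$. Take independent $a,a'\sim A$, $b\sim B$ and $c\sim C$. Averaging the identity $\sum_\rho\dim\rho\cdot\tr\rho(\pi)=|A_n|1_{\pi=1}$ over $\pi=a'a^{-1}$, and over $\pi=abc^{-1}$, gives
\begin{equation}\label{eq:parseval}
\sum_\rho\dim\rho\,\|\rho(A)\|^2=\frac1\alpha,
\qquad
\sum_\rho\dim\rho\,\tr\bigl(\rho(A)\rho(B)\rho(C)^*\bigr)=0.
\end{equation}
The standard character is the number of fixed points minus one. For the standard representation we therefore have
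\[
\|\rho(A)\|^2=\sum_{i,j}(p^A_{ij})^2-1=\|m^A\|^2,
\qquad
\tr\bigl(\rho(A)\rho(B)\rho(C)^*\bigr)=\sum_{i,j,k}p^A_{jk}p^B_{ij}p^C_{ik}-1=\Lambda(A,B,C).
\]
The first assertion follows. In the second sum in \eqref{eq:parseval}, the trivial and standard representations contribute $1+(n-1)\Lambda(A,B,C)$. Any other $\rho$ has $\|\rho(A)\|\le3/(n\sqrt\alpha)$ by the first sum. By \eqref{eq:cs} and Cauchy--Schwarz, these $\rho$ contribute in absolute value at most
\[
\frac3{n\sqrt\alpha}\sum_\rho\dim\rho\,\|\rho(B)\|\,\|\rho(C)\|\le\frac3{n\sqrt{\alpha\beta\gamma}}.\qedhere
\]
\end{proof}

\subsection{A level-1 inequality from entropy}

The following lemma is a weak form of entropy subadditivity for permutations \cite{CLL,Eb}, whose sharp form is in \cite{BC}. The weak form has a quick direct proof. We reveal a permutation in random order, as in Radhakrishnan's proof \cite{Rad} of Bregman's theorem.

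\begin{lem}\label{lem:entropy}
For every nonempty $A\sub A_n$,
\[
S:=\sum_{i,j}\frac{(m^A_{ij})^2}{\max(p^A_{ij},1/n)}\le16\log(2/\alpha).
\]
\end{lem}

\begin{proof}
The relative entropy $D(p\|q)=\sum_jp_j\log(p_j/q_j)$ of two probability vectors is jointly convex. Taylor's theorem for $z\log z$ about $z=q_j$ gives
\begin{equation}\label{eq:taylor}
D(p\|q)=\sum_j\Bigl(p_j\log\frac{p_j}{q_j}-p_j+q_j\Bigr)\ge\sum_j\frac{(p_j-q_j)^2}{2\max(p_j,q_j)}.
\end{equation}

We omit the superscript $A$. Let $\sigma\sim A$, and let $i_1,\dots,i_n$ be an independent, uniformly random ordering of $[n]$. Given the ordering and the values $\sigma(i_{k+1}),\dots,\sigma(i_n)$, let $\nu_k$ be the conditional law of $\sigma(i_k)$, and let $u_k$ be the uniform law on the $k$ unused values. Then $D(\nu_k\|u_k)=\log k-H(\nu_k)$, where $H$ denotes entropy. By the chain rule,
\begin{equation}\label{eq:chain}
\sum_{k=1}^n\E D(\nu_k\|u_k)=\log n!-\log|A|=\log(2/\alpha).
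\end{equation}

Fix $k\ge2$ and condition on $i_k=i$. The mean of $\nu_k(j)$ is $p_{ij}$. The value $j$ is certainly unused if $\sigma(i)=j$, and otherwise it is unused with probability $\frac{k-1}{n-1}$. So the mean of $u_k(j)$ is
\[
q_{ij}=\frac1k\Bigl(p_{ij}+(1-p_{ij})\frac{k-1}{n-1}\Bigr)=p_{ij}-\kappa m_{ij},
\qquad\text{where }\kappa=\frac{(k-1)n}{k(n-1)}\in\bigl[\tfrac12,1\bigr].
\]
In particular, $q_{ij}$ is positive and lies between $p_{ij}$ and $1/n$. Convexity and \eqref{eq:taylor} now give
\[
\E D(\nu_k\|u_k)\ge\frac1n\sum_{i,j}\frac{\kappa^2m_{ij}^2}{2\max(p_{ij},q_{ij})}\ge\frac S{8n}.
\]
Summing over $k=2,\dots,n$ and using \eqref{eq:chain} proves the lemma.
\end{proof}

The level-1 inequality that we need is an immediate consequence: if $\alpha\ge2/n$ and $\theta\ge1/n$, then
\begin{equation}\label{eq:level}
\sum_{i,j:\ p^A_{ij}\le\theta}(m^A_{ij})^2\le16\,\theta\log n.
\end{equation}
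The case $\theta=1/n$ says that the negative entries of $m^A$ have norm at most $4\sqrt{(\log n)/n}$.

\subsection{The bound for triples}

\begin{proof}[Proof of Theorem \ref{thm:triple}]
Suppose that $\alpha\beta,\beta\gamma,\gamma\alpha$ all exceed $200(\log n)/n$. Then $\alpha,\beta,\gamma\ge2/n$ and $\alpha\beta\gamma\ge n^{-3/2}$, so Lemma \ref{lem:fourier} gives $(n-1)\Lambda(A,B,C)=-1+o(1)$.

Each negative summand of $\Lambda$ has a negative factor. By \eqref{eq:cs}, \eqref{eq:level} and Lemma \ref{lem:fourier}, the summands with $m^A_{jk}<0$ have total absolute value at most
\[
4\sqrt{\frac{\log n}n}\cdot\frac1{(n-1)\sqrt{\beta\gamma}}\le\frac4{\sqrt{200}\,(n-1)}.
\]
The same bound holds for $B$ and for $C$. Hence $(n-1)\Lambda(A,B,C)\ge-12/\sqrt{200}>-0.9$, a contradiction.
\end{proof}

\section{Star structure}\label{sec:star}

From now on we write
\[
\delta=n^{-2/3}\log^3n,\qquad I_A(x)=\{i:\ d_A(x,i)\ge n^{-1/3}\}.
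\]
The goal of this section is to place almost all of a product-free set inside one star.

\begin{prop}\label{prop:star}
Let $A\sub A_n$ be product-free with $\alpha\ge\delta$. Then up to inversion there is an $x$ such that $\mu\{\sigma\in A:\sigma(x)\notin I_A(x)\}<\delta$.
\end{prop}

\subsection{The total weight of the heavy cells}

Call a cell $(i,j)\in[n]^2$ \emph{heavy} for $A$ if $p^A_{ij}>n^{-2/3}$. Let $w^A_{ij}$ be $p^A_{ij}$ on heavy cells and $0$ elsewhere. The row and column sums
\[
s_A(i)=\sum_jw^A_{ij},\qquad s'_A(i)=\sum_jw^A_{ji}
\]
lie in $[0,1]$, and inverting $A$ exchanges them. If $\alpha\ge\delta$, then every cell satisfies
\begin{equation}\label{eq:atom}
w^A_{ij}\le\frac1{n\alpha}\le n^{-1/3}.
\end{equation}

\begin{lem}\label{lem:mass}
If $\alpha\ge\delta$ then $\sum_{i,j}w^A_{ij}\le1+o(1)$.
\end{lem}

\begin{proof}
A heavy cell contributes at least $n^{-2/3}/4$ to the sum in Lemma \ref{lem:entropy}. So the number of heavy cells is $N=O(n^{2/3}\log n)$. Let $X(\sigma)$ count the heavy cells of the form $(i,\sigma(i))$. As $X\le1+\binom X2$, we have
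\[
\sum_{i,j}w^A_{ij}=\E_{\sigma\sim A}X\le1+\frac1\alpha\,\E_{\sigma\sim A_n}\binom X2\le1+\frac{N^2}{\delta n(n-1)}=1+O\Bigl(\frac1{\log n}\Bigr).\qedhere
\]
\end{proof}

\subsection{Heavy cells account for the missing products}

\begin{lem}\label{lem:heavy}
If $(A,B,C)$ is product-free and $\alpha,\beta,\gamma\ge\delta$, then
\[
Q(A,B,C):=\sum_i\bigl(s_B(i)s_C(i)+s'_A(i)s'_C(i)+s_A(i)s'_B(i)\bigr)\ge1-o(1).
\]
\end{lem}

\begin{proof}
Lemma \ref{lem:fourier} gives $\Lambda(A,B,C)=-(1+o(1))/n$. In each negative summand $m^A_{jk}m^B_{ij}m^C_{ik}$, select a negative factor.

Consider first the summands in which the other two factors both come from heavy cells. If the selected factor is $m^A_{jk}$, then the summand is at least $-\frac1nw^B_{ij}w^C_{ik}$. Summing over $i,j,k$ gives $-\frac1n\sum_is_B(i)s_C(i)$. Selecting $m^B_{ij}$ or $m^C_{ik}$ leads in the same way to the second or third term of $Q$. So these summands total at least $-Q(A,B,C)/n$.

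In every other negative summand, one of the two unselected factors comes from a cell that is not heavy. There are six choices for the positions of the selected factor and this factor. For each choice we apply \eqref{eq:cs}. We bound these two positions by \eqref{eq:level}, with $\theta=1/n$ and $\theta=n^{-2/3}$ respectively, and the third by Lemma \ref{lem:fourier}. The total absolute value is at most
\[
6\cdot4\sqrt{\frac{\log n}n}\cdot4\sqrt{n^{-2/3}\log n}\cdot\frac1{\sqrt{(n-1)\delta}}=O\Bigl(\frac1{n\sqrt{\log n}}\Bigr).
\]
Thus $\Lambda(A,B,C)\ge-(Q(A,B,C)+o(1))/n$, and the lemma follows.
\end{proof}

\subsection{Finding a single star}

Two devices in the next proof come from \cite[Section 5]{KLM}: rewriting $Q(A,A,A)$ in terms of $s_A+s'_A$, and then considering the triple $(A,A,C)$, where $C$ is the part of $A$ outside the star.

\begin{proof}[Proof of Proposition \ref{prop:star}]
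Put $v_i=s_A(i)+s'_A(i)$ and $V=\{i:v_i\ge n^{-1/8}\}$. Lemma \ref{lem:mass} gives $\sum_iv_i\le3$, so $|V|\le3n^{1/8}$. The sum $\sum_{i\in V}v_i$ counts a cell twice only if it lies in $V\times V$. By Lemma \ref{lem:mass} and \eqref{eq:atom},
\[
\sum_{i\in V}v_i\le1+o(1)+|V|^2n^{-1/3}=1+o(1).
\]
Choose $x$ to maximise $v_x$. Then $\sum_iv_i^2\le v_x\sum_{i\in V}v_i+3n^{-1/8}\le v_x+o(1)$. Lemma \ref{lem:heavy} now gives
\begin{align*}
1-o(1)\le Q(A,A,A)&=\sum_i\bigl(v_i^2-s_A(i)s'_A(i)\bigr)\le v_x-s_A(x)s'_A(x)+o(1)\\
&=1-\bigl(1-s_A(x)\bigr)\bigl(1-s'_A(x)\bigr)+o(1).
\end{align*}
After inverting $A$ if necessary, we therefore have $s_A(x)=1-o(1)$. By Lemma \ref{lem:mass} and \eqref{eq:atom} again,
\begin{equation}\label{eq:rest}
\sum_{i\ne x}s_A(i)=o(1),\qquad \max_js'_A(j)\le n^{-1/3}+\sum_{i\ne x}s_A(i)=o(1).
\end{equation}

Let $C=\{\sigma\in A:\sigma(x)\notin I_A(x)\}$, and suppose that $\mu(C)\ge\delta$. For every $j$ we have $d_C(x,j)<n^{-1/3}$, so $p^C_{xj}<n^{-1/3}/(n\delta)<n^{-2/3}$. Thus $s_C(x)=0$. Together with \eqref{eq:rest} and Lemma \ref{lem:mass}, this gives
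\[
Q(A,A,C)\le\sum_{i\ne x}s_A(i)+\max_js'_A(j)\sum_i\bigl(s'_C(i)+s_A(i)\bigr)=o(1).
\]
But $(A,A,C)$ is product-free, so this contradicts Lemma \ref{lem:heavy}.
\end{proof}

\section{Bootstrapping}\label{sec:boot}

We now pass from the star to the family $F_I^x$, first approximately and then exactly. We begin with two routine estimates. For $K,I\sub[n]$ of size at most $n^{0.6}$,
\begin{equation}\label{eq:avoid}
\mu\{\sigma:\sigma(K)\cap I=\es\}=\prod_{k=0}^{|K|-1}\Bigl(1-\frac{|I|}{n-k}\Bigr)=(1+o(1))e^{-|K||I|/n}.
\end{equation}
If $x\in I$ then $F_I^x=\es$. Suppose that $x\notin I$ and $|I|=m\le n^{0.6}$. Given any value of $\sigma(I)$ disjoint from $I$, the probability that $\sigma(x)\in I$ is $m/(n-m)$. It follows that for $a\sim F_I^x$ the set $a(I)$ is a uniformly random $m$-subset of $[n]\sm I$, and that
\begin{equation}\label{eq:F}
\mu(F_I^x)=(1+o(1))\frac mn\,e^{-m^2/n}.
\end{equation}

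\subsection{Restricting to dictators}

As in \cite[Section 6.1]{KLM}, two dense dictators at $x$ force a third dictator to be sparse.

\begin{lem}\label{lem:restrict}
Let $A\sub A_n$ be product-free and let $i,j\in I_A(x)$, not necessarily distinct. Then $d_A(i,j)=O(n^{-2/3}\log n)$. If also $d_A(x,i)+d_A(x,j)>1$, then $d_A(i,j)=0$.
\end{lem}

\begin{proof}
Choose $\pi,\tau\in A_n$ with $\pi(x)=i$ and $\tau(x)=j$. Then
\[
\bigl(\tau^{-1}A_{i\to j}\pi,\ \ \pi^{-1}A_{x\to i},\ \ \tau^{-1}A_{x\to j}\bigr)
\]
is a product-free triple in the stabiliser of $x$, which is a copy of $A_{n-1}$. Its densities there are $d_A(i,j)$, $d_A(x,i)$ and $d_A(x,j)$. The last two are at least $n^{-1/3}$, so Theorem \ref{thm:triple} gives $d_A(i,j)\,n^{-1/3}=O((\log n)/n)$.

If there is some $a\in A_{i\to j}$, then $aA_{x\to i}$ and $A_{x\to j}$ are disjoint subsets of the dictator $\{\sigma:\sigma(x)=j\}$. In that case $d_A(x,i)+d_A(x,j)\le1$.
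\end{proof}

\subsection{Approximate structure}

The next statement is a more precise form of Theorem \ref{thm:stab}. Its deduction from the star structure follows \cite[Sections 6.1 and 6.2]{KLM}.

\begin{thm}\label{thm:stab2}
Let $A\sub A_n$ be product-free with $\alpha\ge\delta$. Then up to inversion there is an $x$ such that $I=I_A(x)$ satisfies $|I|\le\sqrt{n\log n}$ and $\mu(A\sm F_I^x)<2\delta$.
\end{thm}

\begin{proof}
Take $x$ from Proposition \ref{prop:star} and put $k=\lceil\sqrt{n\log n}\rceil$. For any $K\sub I$ with $|K|\le k$, Lemma \ref{lem:restrict} gives
\begin{equation}\label{eq:inside}
\mu\{\sigma\in A:\sigma(K)\cap K\ne\es\}\le\frac1n\sum_{i,j\in K}d_A(i,j)=O(n^{-2/3}\log^2n)=o(\delta).
\end{equation}
If we could take $|K|=k$, then \eqref{eq:avoid} and \eqref{eq:inside} would give $\alpha\le2/n+o(\delta)<\delta$. So $|I|<k$, and \eqref{eq:inside} holds with $K=I$. Adding the bound from Proposition \ref{prop:star} completes the proof.
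\end{proof}

\subsection{Exact structure}

In the next two lemmas we write $F=F_I^x$ and $m=|I|$, and we assume that
\begin{equation}\label{eq:size}
x\notin I,\qquad 0.49\,n\le m^2\le0.51\,n.
\end{equation}
We first count factorisations.

\begin{lem}\label{lem:factor}
If $\sigma\in A_n$ maps no point of $I\cup\{x\}$ into $I$, then $\mu\{b\in F:\sigma b^{-1}\in F\}\ge\frac1{6n}$.
\end{lem}

\begin{proof}
The set $K=\sigma^{-1}(I)$ is disjoint from $I\cup\{x\}$. The permutations $b$ and $\sigma b^{-1}$ both lie in $F$ exactly when
\[
b(I\cup K)\cap I=\es,\qquad x\in b(K),\qquad b(x)\in I.
\]
Impose these conditions in turn on $b\sim A_n$. By \eqref{eq:avoid}, their joint probability is
\[
(1+o(1))e^{-2m^2/n}\cdot\frac m{n-m}\cdot\frac m{n-2m}.
\]
This exceeds $\frac1{6n}$, as $ze^{-2z}>0.18$ for $0.49\le z\le0.51$.
\end{proof}

The main lemma says that a product-free set close to $F$ gains at most half as much outside $F$ as it loses inside $F$.

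\begin{lem}\label{lem:boot}
Let $A\sub A_n$ be product-free, let $I=I_A(x)$ satisfy \eqref{eq:size}, and suppose that $r:=\mu(F\sm A)\le3\delta$. Then $\mu(A\sm F)\le r/2$. If $r<\frac1{12n}$, then $A\sub F$.
\end{lem}

\begin{proof}
Put $R=F\sm A$, and note that $r\sqrt n=o(1)$. For $j,y\in[n]$ define
\[
f(j)=\mu\{a\in R:j\in a(I)\},\qquad g(y)=\mu\{b\in R:b(y)=x\}.
\]
We claim that $A\sm F$ is covered by the three sets
\begin{align*}
E_1&=\{\sigma\in A:\ \sigma(I)\cap I\ne\es\},\\
E_2&=\{\sigma\in A:\ f(\sigma(x))\ge\tfrac1{12n}\},\\
E_3&=\{\sigma\in A:\ \textstyle\sum_{y\in\sigma^{-1}(I)}g(y)\ge\tfrac1{12n}\}.
\end{align*}
Indeed, Lemma \ref{lem:factor} applies to any $\sigma\in A\sm(F\cup E_1)$. In each factorisation $\sigma=ab$ with $a,b\in F$, at least one factor lies in $R$, because $A$ is product-free. Moreover, $\sigma(x)\in a(I)$ and $b^{-1}(x)\in\sigma^{-1}(I)$. Since either factor determines the other, we obtain
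\[
f(\sigma(x))+\sum_{y\in\sigma^{-1}(I)}g(y)\ge\frac1{6n}.
\]
So $\sigma\in E_2\cup E_3$, as claimed. We now show that each of the three sets has measure at most $o(1)\cdot r$.

\medskip\noindent\textbf{The set $E_1$.}
Let $I_0=\{i\in I:d_A(x,i)\le1/2\}$. For $i\in I$, symmetry and \eqref{eq:F} give $d_F(x,i)=n\mu(F)/m\ge0.6$, as $e^{-0.51}>0.6$. Each $i\in I_0$ therefore has $d_R(x,i)\ge0.1$, and so $|I_0|\le10nr$. By Lemma \ref{lem:restrict}, a pair $i,j\in I$ has $d_A(i,j)=0$ unless $i$ or $j$ lies in $I_0$, and always has $d_A(i,j)=O(n^{-2/3}\log n)$. Hence
\[
\mu(E_1)\le\frac1n\sum_{i,j\in I}d_A(i,j)\le\frac{2m|I_0|}n\cdot O(n^{-2/3}\log n)=O(rn^{-1/6}\log n).
\]

\medskip\noindent\textbf{The set $E_2$.}
Let $J=\{j:f(j)\ge\frac1{12n}\}$. This set is disjoint from $I$, since $R\sub F$. For $a\sim F$, the variable $X(a)=|a(I)\cap J|$ is hypergeometric. Its mean is $\lambda=m|J|/(n-m)\le|J|/\sqrt n$, and its variance is at most $\lambda$. Writing $X=\lambda+(X-\lambda)$, and using Cauchy--Schwarz and $\mu(F)\le1/\sqrt n$, we get
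\[
\frac{|J|}{12n}\le\sum_{j\in J}f(j)=\E_{a\sim A_n}[1_R(a)X(a)]\le r\lambda+\sqrt{r\mu(F)\lambda}\le r\sqrt n\cdot\frac{|J|}n+\sqrt{\frac{r|J|}n}.
\]
As $r\sqrt n\le1/24$, this gives $|J|\le24^2nr$. Each $j\in J$ lies outside $I=I_A(x)$, so
\[
\mu(E_2)=\frac1n\sum_{j\in J}d_A(x,j)\le|J|\,n^{-4/3}=O(rn^{-1/3}).
\]

\medskip\noindent\textbf{The set $E_3$.}
We have $\sum_yg(y)=r$. Every $b\in R$ has $b(x)\in I$, so $g(y)\le\frac m{n(n-1)}\le n^{-3/2}$ for all $y$. Let $Y=\{y:g(y)\ge n^{-3/2}/24\}$, so that $|Y|/n\le24r\sqrt n$. As $m\le\sqrt n$, the points outside $Y$ contribute at most $\frac1{24n}$ to the sum defining $E_3$. So if $\sigma\in E_3$, then $\sigma^{-1}$ maps at least $\ell=\lceil\sqrt n/24\rceil$ points of $I$ into $Y$. We take a union bound over the $\binom m\ell\le2^{24\ell}$ choices of these points. Since $z:=2^{24}\cdot24r\sqrt n\le1/2$, it gives
\[
\mu(E_3)\le\binom m\ell\Bigl(\frac{|Y|}n\Bigr)^\ell\le z^\ell\le2^{1-\ell}z=O\bigl(r\sqrt n\,2^{-\sqrt n/24}\bigr).
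\]

\medskip
Adding the three bounds gives $\mu(A\sm F)\le r/2$. Finally, suppose that $r<\frac1{12n}$. Then $|I_0|<1$, so $E_1$ is empty. The sets $E_2$ and $E_3$ are empty because $f\le r$ and $\sum_yg(y)=r$. Thus $A\sub F$.
\end{proof}

We can now finish the proof of the main theorem.

\begin{proof}[Proof of Theorems \ref{thm:exact} and \ref{thm:main}]
Let $A$ be as in Theorem \ref{thm:exact}. Taking $m=\lfloor\sqrt{n/2}\rfloor$ in \eqref{eq:F} shows that $\mu(A)\ge(1-o(1))/\sqrt{2en}$. After inverting $A$ if necessary, Theorem \ref{thm:stab2} provides $x$ and $I=I_A(x)$ such that $|I|\le\sqrt{n\log n}$ and $F=F_I^x$ satisfies $\mu(A\sm F)<2\delta$. Hence $\mu(F)\ge(1-o(1))/\sqrt{2en}$, and in particular $x\notin I$.

By \eqref{eq:F}, the number $t=|I|/\sqrt n$ satisfies $te^{-t^2}\ge(1-o(1))/\sqrt{2e}$. The function $te^{-t^2}$ increases to its maximum $1/\sqrt{2e}$ at $t^2=1/2$ and then decreases. So $t^2=1/2+o(1)$, and \eqref{eq:size} holds. By the hypothesis on $\mu(A)$,
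\begin{equation}\label{eq:final}
r=\mu(F\sm A)=\mu(F)-\mu(A)+\mu(A\sm F)<\frac1{24n}+\mu(A\sm F).
\end{equation}
Thus $r\le3\delta$, and Lemma \ref{lem:boot} gives $\mu(A\sm F)\le r/2$. Substituting this in \eqref{eq:final} gives $r<\frac1{12n}$, so $A\sub F$ by the same lemma. This proves Theorem \ref{thm:exact}.

A product-free set $A$ of maximum size satisfies the hypothesis of Theorem \ref{thm:exact}. Up to inversion it is therefore contained in some $F_I^x$. As $F_I^x$ is product-free, the two sets are equal.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Our argument uses only the standard representation, and Lemma \ref{lem:fourier} gives no information below density $n^{-2/3}$. It therefore does not recover the 1\% stability theorem or the eigenvalue bounds of \cite{KLM}, which involve higher levels and are proved there, and strengthened in \cite{KL}, by hypercontractivity.

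We have not optimised the constant $1/24$ in Theorem \ref{thm:exact}. Finding its best value amounts to the following question of Hilton--Milner type.

\begin{problem}
How large can a product-free set $A\sub A_n$ be if neither $A$ nor $A^{-1}$ is contained in any $F_I^x$?
\end{problem}

\end{document}
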